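# Weather Noise Stabilizes the Two-Parameter Climate Model at a Rate Independent of Cosmic Rays and Insolation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The energy-balance model controlled by galactic cosmic rays and insolation is studied with thermal inertia and weather noise of amplitude σ. It is proved that the history of the controls and of the weather determines a single temperature trajectory. Almost surely, all other solutions approach it at an asymptotic exponential rate of at least 4σ/3. This rate depends neither on the forcing nor on the barrier between the glacial and interglacial states, and it is within 8% of the best possible. Explicit finite-time bounds are obtained, and the error of a probabilistic forecast is bounded at all lead times.

## 1. Introduction

Whether external forcing fixes the sequence of ice ages is a basic question of climate theory. Rusov et al. [1] (see also [2]) reduced the Earth's energy balance to an equation for the temperature increment $x=\Delta T$:

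$$x^3-a(t)x-b(t)=0. \tag{1}$$

Here $a$ is proportional to the galactic cosmic ray (GCR) flux times the eccentricity, and $b$ is an affine function of insolation; our signs are opposite to theirs. Their main conclusion, supported by comparison with an ocean core, is that these two parameters determine the climate with an essentially unlimited forecast horizon.

This conclusion does not follow from Eq. (1), which has three roots when $27b^2<4a^3$. Thermal inertia alone does not repair it. If $a$ is constant and this inequality always holds, the equation $\dot x=-x^3+ax+b(t)$ leaves both half-lines $\pm x\ge\sqrt{a/3}$ invariant, so the initial state is never forgotten. Non-unique and fragile responses also occur in other ice-age models [3, 4].

Representing the weather by white noise, as in [5, 6], gives

$$dX=f(t,X)\,dt+\sigma\,dW,\qquad f(t,x)=-x^3+a(t)x+b(t), \tag{2}$$

where $W$ is a Wiener process, $\sigma>0$, and the heat capacity is absorbed in the time unit.

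For constant $a$ and $b=0$, solutions with the same noise merge [7], although errors can grow over any finite time [8]. Their moments are governed by an eigenvalue problem [9, 10]. For sinusoidal $b$ there is a unique attracting random periodic orbit [11]. For bounded continuous $b$, the probability distributions converge, with constants that depend on the size of the forcing [12]. Most recently, linear response has been derived from loss of memory in forced systems [13], and a contraction rate for a given double well has been certified by constructing a metric for it [14]. To my knowledge, no pathwise rate is known that holds for arbitrary forcing and survives an increase of the barrier.

The aim of this paper is to prove such a rate, with a nearly optimal constant, and so to establish a correct quantitative form of the conclusion of [1].

## 2. Theory

*The class of models.* Primes denote derivatives in $x$. We allow any Borel drift $f$ that is $C^3$ in $x$, with $f(t,0)$, $f'(t,0)$, $f''(t,0)$ locally bounded, such that

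$$-\gamma\le f'''\le-6,\qquad a(t):=\max_x f'(t,x)\le A \tag{3}$$

for some constants $\gamma\ge6$ and $A>0$. Drifts with concave $f'$ are called d-concave; for their deterministic theory see [15]. For the cubic drift, Eq. (3) only requires $a(t)\le A$. No periodicity, slowness or global bound on $b$ is assumed. Random controls independent of $W$ are covered by conditioning.

The class also contains the unreduced balance of [1], read as a heating rate. Its albedo term is linear and its GCR term is quadratic in the temperature $T$. Its third derivative is therefore $-24\sigma_{SB}T$ whatever the controls, where $\sigma_{SB}$ is the Stefan–Boltzmann constant. Continue this balance outside a physical range $0<T_-\le T\le T_+$ by its cubic Taylor polynomials and divide by $4\sigma_{SB}T_-$. Then Eq. (3) holds for bounded controls.

Put $z=x-y$ and $D(x,y)=[f(t,x)-f(t,y)]/z$, the mean of $f'$ between $y$ and $x$. The error formula of the trapezoidal rule gives

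$$\frac{z^2}{2}\le D(x,y)-\frac{f'(t,x)+f'(t,y)}2\le\frac{\gamma z^2}{12}. \tag{4}$$

The left inequality is an infinitesimal form of the expansion of cross-ratios by maps with negative Schwarzian derivative [16]. Averaging $f'\le a(t)-3(x-x_0)^2$, where $x_0$ maximizes $f'$, also gives

$$D(x,y)\le a(t)-z^2/4. \tag{5}$$

Since $f'\le A$ and $f$ grows polynomially, the ordinary differential equation for $X-\sigma W$ is uniquely solvable forward in time. On finite intervals $\sup|X|$ has all moments. By Girsanov's theorem with localization, $X$ has a density at all times after the initial one.

Let $\varphi_{s,t}(x)$ be the solution at time $t$ that starts from $x$ at time $s$. It increases with $x$, and a small initial error is multiplied by

$$J_{s,t}(x)=\partial_x\varphi_{s,t}(x)=\exp\int_s^t f'(r,X_r)\,dr\le e^{A(t-s)}. \tag{6}$$

By Eq. (5), half the distance between two solutions obeys $\dot y\le Ay-y^3$. After time $t$ its square is at most $A/(1-e^{-2At})$. Hence the diameter $d_{s,t}$ of $\varphi_{s,t}(\mathbb R)$ satisfies

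$$d_{s,t}\le2R(t-s),\qquad R(t)^2:=A+\frac1{2t}\ge\frac{A}{1-e^{-2At}}. \tag{7}$$

*Inequalities for an ensemble.* We shall estimate $J$ through the logarithmic distance between two independent members of an ensemble. Let $X,\tilde X$ be independent with law $\rho$, variance $0<V<\infty$ and characteristic function $\hat\rho$. Put $Z=X-\tilde X$. For $\varepsilon>0$ define

$$\ell(z)=\tfrac12\ln(z^2+\varepsilon^2)=\ln\varepsilon+\int_0^\infty e^{-\varepsilon\xi}(1-\cos\xi z)\frac{d\xi}{\xi},$$

$$L=\mathbb E\,\ell(Z),\qquad g(x)=\mathbb E\,\ell'(x-\tilde X),\qquad k_\varepsilon=\mathbb E\,\ell''(Z)=\int_0^\infty\xi e^{-\varepsilon\xi}|\hat\rho|^2d\xi. \tag{8}$$

As $\varepsilon\downarrow0$, $k_\varepsilon$ increases to a limit $k_0\le\infty$. The quantities $L$ and $\mathbb Eg(X)^2$ are regularized forms of Voiculescu's free entropy and Fisher information [17].

First, for every $\kappa>0$,

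$$L\le\frac{V+\varepsilon^2/2}{\kappa^2}+\ln\kappa-\frac12,\qquad -L\le\frac{k_\varepsilon}{\kappa^2}+\ln\kappa+c_E, \tag{9}$$

where $c_E$ is Euler's constant. The first bound follows from $\ln y\le y-1$. For the second, average the integral formula for $\ell$ and discard its nonnegative part $\xi<\kappa$. Then use $1/\xi\le\xi/\kappa^2$ in the term containing $|\hat\rho|^2$, and $\int_\kappa^\infty e^{-\varepsilon\xi}d\xi/\xi\ge-c_E-\ln\varepsilon\kappa$.

Second, we have $g(x)=\int_0^\infty e^{-\varepsilon\xi}\,\mathrm{Im}[e^{i\xi x}\overline{\hat\rho(\xi)}]\,d\xi$. Square this using $2\,\mathrm{Im}\,u\;\mathrm{Im}\,v=\mathrm{Re}(u\bar v-uv)$ and average over $X$. In the first term, take the smaller frequency and the difference of the frequencies as variables, and symmetrize. This gives

$$\mathbb Eg(X)^2=\frac12\int_0^\infty\!\!\int_0^\infty e^{-\varepsilon(\eta+\theta)}\big(e^{-\varepsilon\eta}+e^{-\varepsilon\theta}-1\big)\,\mathrm{Re}\big[\hat\rho(\eta)\hat\rho(\theta)\overline{\hat\rho(\eta+\theta)}\big]\,d\eta\,d\theta .$$

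The factor $e^{-\varepsilon\eta}+e^{-\varepsilon\theta}-1$ has modulus at most one. By symmetry restrict to $\theta<\eta$, bound $|\hat\rho(\theta)|$ by one, and put $\eta+\theta=c\eta$. With $h(\eta)=\eta e^{-\varepsilon\eta/2}|\hat\rho(\eta)|$, the Cauchy–Schwarz inequality yields

$$\mathbb Eg(X)^2\le\int_1^2\frac{dc}{c}\int_0^\infty h(\eta)h(c\eta)\frac{d\eta}{\eta}\le k_\varepsilon\ln2. \tag{10}$$

Third, $k_0V$ is invariant under shifts and dilations, so to bound it we may take mean zero and $V=1/6$. These are the moments of $\rho_*(x)=\frac8{3\pi}(1-x^2)_+^{3/2}$, an extremal profile known from the fractional thin film equation [18]. For $\mathrm{Im}\,z>0$ its Cauchy transform is

$$G(z)=-i\int_0^\infty e^{i\xi z}\hat\rho_*(\xi)\,d\xi=\frac83\Big[(z^2-1)^{3/2}-z^3+\frac32z\Big].$$

Indeed, the last expression behaves as $1/z$ at infinity and has imaginary part $-\pi\rho_*$ on the real axis. Since $\hat\rho_*$ is real and $O(\xi^{-5/2})$, taking $\mathrm{Re}\,G'(x+i0)$ gives

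$$\int_0^\infty\xi\hat\rho_*(\xi)\cos\xi x\,d\xi=4-8x^2+8|x|\sqrt{(x^2-1)_+}\ \ge\ 4-8x^2 .$$

Integration against $\rho$ gives $\int_0^\infty\xi\hat\rho_*\,\mathrm{Re}\,\hat\rho\,d\xi\ge8/3$, with equality for $\rho=\rho_*$. By the Cauchy–Schwarz inequality $k_0\ge8/3$. Thus in general

$$k_0V\ge4/9. \tag{11}$$

*Decay of small errors.* Take $s=0$, fix $t$ and $x$, and write $J=J_{0,t}(x)$. Let $0<p<1/\ln4$ and put

$$\sigma_p=\sigma\sqrt{1-p\ln4}.$$

We use the change of measure behind the Föllmer and Boué–Dupuis formulas (see [19]). Define $Q$ by $dQ/dP=J^p/\mathbb EJ^p$. This density is positive and bounded, so under $Q$ the solution still has all moments and no atoms.

The density martingale satisfies $dM=Mu\,dW$ for an adapted process $u$. By Girsanov's theorem,

$$dX=(f+\sigma u)\,dr+\sigma\,dW^Q,$$

where $W^Q$ is a Wiener process under $Q$. Stop at time $t$ or when $\int u^2$ reaches $n$, whichever comes first. At that time $\frac12\mathbb E_Q\int u^2=\mathbb E[M\ln M]$, which is at most $\mathbb E_Q\ln(dQ/dP)$ by Jensen's inequality. Letting $n\to\infty$, we obtain

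$$\frac1p\ln\mathbb EJ^p\le\int_0^t\Big[\mathbb E_Qf'(r,X_r)-\frac{\|u_r\|^2}{2p}\Big]dr,\qquad\|u_r\|^2=\mathbb E_Qu_r^2. \tag{12}$$

Take two independent copies of $(X,u)$ under $Q$, and let $L,g,k_\varepsilon,V$ refer to the law of $X_r$ under $Q$. The functions $\ell'$ and $\ell''$ are bounded and $\ell'$ is odd. By Itô's formula $L$ is absolutely continuous, with

$$\dot L=\mathbb E_QD-o_\varepsilon+2\sigma\,\mathbb E_Q[u\,g(X)]+\sigma^2k_\varepsilon,\qquad o_\varepsilon=\mathbb E_Q\frac{\varepsilon^2D}{Z^2+\varepsilon^2},$$

where $D=D(X_r,\tilde X_r)$. Since $Z\ne0$ almost surely for $r>0$, dominated convergence gives $\int_0^t|o_\varepsilon|\,dr\to0$ as $\varepsilon\to0$. By Eq. (4), $\mathbb E_QD\ge\mathbb E_Qf'+V$. Together with Eq. (10) this gives the central inequality

$$\mathbb E_Qf'\le\dot L-V-\sigma^2k_\varepsilon+2\sigma\|u\|\sqrt{k_\varepsilon\ln2}+o_\varepsilon. \tag{13}$$

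Neither control parameter appears on its right side. A wide ensemble is stabilized by the term $V$, and a narrow one by the term $\sigma^2k_\varepsilon$.

Put $\tau=1/(A+8\sigma_p/3)$ and suppose first that $t\ge2\tau$. Let $w(r)=\min\{1,r/\tau,(t-r)/\tau\}$. In Eq. (12), apply Eq. (13) with weight $w$ and the bound $f'\le A$ with weight $1-w$. Completing the square gives

$$2w\sigma\|u\|\sqrt{k_\varepsilon\ln2}-\frac{\|u\|^2}{2p}\le wp\sigma^2k_\varepsilon\ln4 .$$

After integration by parts,

$$\frac1p\ln\mathbb EJ^p\le A\tau+\int_0^t\big[-\dot wL-w(V+\sigma_p^2k_\varepsilon)\big]dr+o(1). \tag{14}$$

We bound the integral on three intervals as $\varepsilon\to0$.

- On $[0,\tau]$, use the second bound of Eq. (9) with $\kappa^{-2}=\tau w\sigma_p^2$. The contribution is at most $c_E+\frac12-\frac12\ln(\tau\sigma_p^2)$.
- On $[t-\tau,t]$, use the first bound with $\kappa^{-2}=\tau w$. The contribution is at most $-\frac12\ln\tau+o(1)$.
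- On $[\tau,t-\tau]$, use monotone convergence and Eq. (11), which gives $V+\sigma_p^2k_0\ge4\sigma_p/3$. The limiting contribution is at most $-\frac43\sigma_p(t-2\tau)$.

The right side of Eq. (14) is thus, in the limit, at most $\frac32+c_E-\ln(\tau\sigma_p)-\frac43\sigma_pt$, and $e^{3/2+c_E}<8$. For $t<2\tau$, Eq. (6) gives $J\le e^2e^{-4\sigma_pt/3}$ directly. This proves Eq. (15) below.

Finally, given $\mu<4\sigma/3$, choose $p$ with $4\sigma_p/3>\mu$. By Markov's inequality the probabilities $P(J_{0,n}>e^{-\mu n})$ are summable. The Borel–Cantelli lemma applies, and Eq. (6) controls the times between integers. We have proved the principal estimate.

**Result 1.** *For every drift satisfying Eq. (3), all $x$, all $t\ge s$ and $0<p<1/\ln4$,*

$$\big(\mathbb E\,J_{s,t}(x)^p\big)^{1/p}\le8\Big(3+\frac A{\sigma_p}\Big)\exp\Big[-\frac43\sigma_p(t-s)\Big]. \tag{15}$$

*For each $s$ and $x$, almost surely,*

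$$\limsup_{t\to\infty}\frac1t\ln J_{s,t}(x)\le-\frac43\sigma. \tag{16}$$

*Accuracy of the constant.* For $a=b=0$, Eq. (2) is ergodic with density proportional to $\exp(-x^4/2\sigma^2)$. Its Lyapunov exponent is

$$-3\langle x^2\rangle=-c_*\sigma,\qquad c_*=3\sqrt2\,\frac{\Gamma(3/4)}{\Gamma(1/4)}<1.434. \tag{17}$$

Deep wells do not allow a better uniform rate. Fix any constant $a>0$, and put $B=\sqrt{2a/3}\,\sin\omega t$, $b=\dot B$ and $X_0=0$. Then $Y=X-B$ has drift

$$-Y^3-3BY^2+(a-3B^2)Y+aB-B^3.$$

For a fixed noise path, $Y-\sigma W$ is bounded and Lipschitz on $[0,t]$ uniformly in $\omega$. The coefficients $B$, $a-3B^2$ and $aB-B^3$ tend weakly to zero as $\omega\to\infty$. By compactness and uniqueness, $Y$ tends uniformly to the solution of $d\bar Y=-\bar Y^3dt+\sigma\,dW$, and $\ln J\to-3\int_0^t\bar Y^2dr$.

By bounded convergence, any estimate $(\mathbb EJ^p)^{1/p}\le Ce^{-\mu t}$ valid for all sinusoidal $b$ passes to this limit. Jensen's inequality and Eq. (17) then force $\mu\le c_*\sigma$. Thus, for every barrier height, the supremum of the rates attainable uniformly in the forcing, over $p>0$, lies between $4\sigma/3$ and $1.434\,\sigma$.

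*Large errors.* Here we apply the known method of reflection coupling [20, 21]. Write $\|\nu_1-\nu_2\|=\sup_E|\nu_1(E)-\nu_2(E)|$ for probability laws.

Drive solutions from $x>y$ by $W$ and $-W$ until they meet, and by $W$ afterwards. By Eq. (5) and pathwise comparison, until they meet half their distance is at most the solution of

$$dY=(a(t)Y-Y^3)\,dt+\sigma\,dW,\qquad Y_s=(x-y)/2.$$

If $\zeta$ is the first zero of $Y$, it follows that

$$\|\mathrm{law}\,\varphi_{s,t}(x)-\mathrm{law}\,\varphi_{s,t}(y)\|\le P(\zeta>t). \tag{18}$$

For the cubic drift with $b=0$ and $y=-x$ this is an equality, as symmetry shows for the event $\{X_t>0\}$. So no insolation history makes the worst-case memory longer than it is for $b=0$.

Replacing $a(t)$ by $A$ increases $\zeta$. Let $\Phi(z)=z^4/4-Az^2/2$. Use the standard formula for the mean passage time, and substitute $z^2+y^2=S$, $z^2-y^2=S\sin\vartheta$:

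$$\mathbb E(\zeta-s)\le\frac2{\sigma^2}\iint_{0<y<z}e^{-2[\Phi(z)-\Phi(y)]/\sigma^2}dy\,dz=\frac1{2\sigma^2}\int_0^{\pi/2}\!\!\int_0^\infty e^{[A^2-(S-A)^2]\sin\vartheta/2\sigma^2}dS\,d\vartheta .$$

Extend the inner integral to the whole line and use $\int_0^{\pi/2}(\sin\vartheta)^{-1/2}d\vartheta<2.63$. The mean is then at most $t_*/2$, where

$$t_*=6.6\,\sigma^{-1}\exp(A^2/2\sigma^2). \tag{19}$$

By Markov's inequality and Eq. (18), each interval of length $t_*$ at least halves the distance between any two laws.

*The climate trajectory.* We pass from laws to paths by monotonicity, in the manner of [7, 22]. By Eq. (7), the function $x\mapsto\mathbb E\varphi_{t-1,t}(x)$ has oscillation at most $2R(1)$. Integrate it against the laws of $\varphi_{s,t-1}(\pm n)$, subtract, and let $n\to\infty$. This gives

$$\mathbb E\,d_{s,t}\le2R(1)\,2^{-\lfloor(t-s-1)/t_*\rfloor},\qquad t\ge s+1. \tag{20}$$

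The closures of the intervals $\varphi_{s,t}(\mathbb R)$ are nested as $s\to-\infty$, so almost surely they shrink to a point $X_t^*$. By continuity of the flow, $X^*$ is a solution. Any solution defined for all times lies in all these intervals and hence equals $X^*$.

Eqs. (7) and (20) also give $\int_{s+1}^\infty d_{s,t}^2\,dt<\infty$ almost surely. For $z_t=\varphi_{s,t}(n)-\varphi_{s,t}(-n)$ we have $\dot z=Dz$, so Eq. (4) yields

$$z_t\le2n\sqrt{J_{s,t}(n)J_{s,t}(-n)}\;\exp\Big(\frac\gamma{12}\int_s^\infty z_r^2\,dr\Big).$$

The integral is finite. Hence $z_t$ decays at the rate in Eq. (16), simultaneously for all integers $s$ and $n\ge1$. By Eq. (7), after unit time all solutions lie in some interval $[-n,n]$. We obtain the following.

**Result 2.** *Under Eq. (3), there is almost surely exactly one solution $X^*$ defined for all times. Its value at time $t$ is a function of the controls and the noise increments before $t$. Almost surely, for every $s$,*

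$$\limsup_{t\to\infty}\frac1t\ln\,\sup_{x\in\mathbb R}|\varphi_{s,t}(x)-X^*_t|\le-\frac43\sigma. \tag{21}$$

*The range of moments.* Take $s=0$ and compare $Y$ in Eq. (18) with the solution of $dY=AY\,dt+\sigma\,dW$. For the latter, $e^{-At}Y$ is a time-changed Wiener process of variance at least $\sigma^2/(2R(t)^2)$. The reflection principle bounds Eq. (18) by $|x-y|R(t)/(\sqrt\pi\,\sigma)$.

Use this bound on $[0,t/2]$ and Eq. (7) on $[t/2,t]$. Fatou's lemma gives $\mathbb EJ\le2R(t/2)^2/(\sqrt\pi\,\sigma)$. Using Eq. (6) instead when $t<1/(A+\sigma)$, we have $\mathbb EJ\le3(1+A/\sigma)$ for all $t$. Hölder interpolation with Eq. (15) at $p=1/2$ then gives

$$\mathbb EJ^p\le[24(1+A/\sigma)]^p\,e^{-0.73(1-p)\sigma t},\qquad\tfrac12\le p<1. \tag{22}$$

Every moment of order $0<p<1$ therefore decays at a rate independent of the barrier and of the forcing.

This range is exact. Take $a=A$, $b=0$, and suppose $\sup_x\mathbb EJ\le Ce^{-\mu t}$. Then $|\mathbb Eh(\varphi_{0,t}(x))|\le C'|x|e^{-\mu t}$ for every odd Lipschitz function $h$. The process is reversible, so the spectral theorem and Jensen's inequality give $\mu\le\sigma^2\langle h'^2\rangle/(2\langle h^2\rangle)$, with stationary averages. If $h$ is $2x/\sqrt A$ truncated at $\pm1$, this bound is exponentially small in $A^2/\sigma^2$. Consequently, contraction estimates in $L^p$ with $p\ge1$ cannot yield the rate in Eq. (21).

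*Forecasts with an imperfect model.* Future weather is unknown, so the usable forecast is the law $\mu_t$ of $X_t^*$. It depends on the controls alone. Suppose the true temperature obeys, from time $s$,

$$dX^\circ=[f(t,X^\circ)+\beta_t]\,dt+\sigma\,dW,\qquad\mathbb E\beta_t^2\le\delta^2.$$

The progressively measurable error $\beta$ may include wrong values of both controls and omitted feedbacks.

The law of $W+\int v\,dt$ has relative entropy at most $\frac12\mathbb E\int v^2dt$ with respect to Wiener measure [19]. Apply this with $v=\beta/\sigma$ on an interval of length $t_*$, conditionally on the past. By Pinsker's inequality, the error changes the law of the temperature by at most $\delta\sqrt{t_*}/(2\sigma)$ during that interval. Meanwhile the inherited distance is halved. Summing the geometric series gives the last result.

**Result 3.** *For any initial state and all $t\ge s$,*

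$$\|\mathrm{law}\,X^\circ_t-\mu_t\|\le2^{-\lfloor(t-s)/t_*\rfloor}+\frac{\delta\sqrt{t_*}}{\sigma}. \tag{23}$$

## 3. Estimates at latitude 65° N

The calibration of [1] sets $a=12$ K², $b=16$ K³ and $x=4$ K at 120 kyr ago. The eccentricity was then $0.038$, so $a=316\,e(t)$ K². In the same calibration, an insolation change of 1 W/m² changes $b$ by $0.30$ K³.

A static model fixes neither the inertia nor the noise. We express them through the relaxation time $\tau_r$ and the root-mean-square fluctuation $s_T$ (in kelvins) of the equation linearized at the calibrated state. There $3x^2-a=36$ K², so our time unit is $36\tau_r$ and $\sigma=6\sqrt2\,s_T$. The guaranteed rate in Eq. (21) becomes

$$\frac{2\sqrt2}{9}\,\frac{s_T}{\tau_r}\approx0.31\,\frac{s_T}{\tau_r}. \tag{24}$$

As an illustration, and not a fit to data, take $s_T=0.5$ K. The asymptotic e-folding time of errors is then at most $6.4\,\tau_r$ for any orbit and any bounded GCR history. By contrast, the coupling time of Eq. (19) is about $10^6\tau_r$ if the eccentricity may reach $0.06$.

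In an epoch with $e\le0.02$, such as the present one, $A=6.3$ K² and $t_*\approx170\,\tau_r$. By Eq. (23), an insolation error of 1 W/m² then adds at most $0.16$ to the error of any forecast probability, however long the epoch lasts.

The curve of [1] is recovered where it is unambiguous. Suppose Eq. (1) has a root $x_*(t)$ with $|\dot x_*|\le v$ and $\frac34x_*^2-a\ge m>0$; positivity means that the other two roots are not real. Then $(x-x_*)f\le-m(x-x_*)^2$, and Itô's formula gives

$$\mathbb E(X_t-x_*(t))^2\le e^{-m(t-s)}\,\mathbb E(X_s-x_*(s))^2+\frac{\sigma^2}{m}+\frac{v^2}{m^2}. \tag{25}$$

Where Eq. (1) has three roots, the forecast can be bimodal, as it is for constant $a>0$ and $b=0$.

## 4. Conclusions

In the model with inertia and weather noise, the two control parameters determine the probability distribution of temperature, and model errors do not accumulate with lead time. Together with the weather they determine the temperature itself. The initial state is forgotten at an asymptotic rate of at least $4\sigma/3$ for every admissible forcing, and no rate above $1.434\,\sigma$ can be guaranteed.

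The exact constant remains open. The rate is asymptotic: states in different wells may need a time exponential in $A^2/\sigma^2$ to come together. The results concern one-variable models with additive white noise. They give no evidence that cosmic rays drive the real climate, a mechanism that aerosol modelling finds to be weak [23].
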